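# Adaptive Bayesian Regression at the Exact Minimax Rate on Data with Low Intrinsic Dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian process (GP) posteriors are known to adapt to the smoothness $s$ of a regression function and the intrinsic dimension $\varrho$ of the predictors. The rate proved by Tang, Wu, Cheng and Dunson exceeds $n^{-s/(2s+\varrho)}$ by a power of $\log n$ that grows linearly with the ambient dimension. We remove this factor entirely, using an explicit prior on the kernel parameters that is computed from the predictors alone. With Matérn kernels, one such prior attains the minimax rate for every $s>0$ on every compact data domain, up to an additive $\log^4n/n$ in squared error. With the squared exponential kernel alone, it attains $n^{-s/(2s+d)}$ on finite unions of $d$-dimensional manifolds, which may intersect and have boundaries. No condition is placed on the distribution of the predictors. We also show that on such unions a uniform bandwidth prior, or the maximum marginal likelihood bandwidth, attains $(\log n/n)^{s/(2s+d)}$.

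## 1 Introduction

This paper asks whether Bayesian regression has to pay anything, in the order of its error, for not knowing the geometry of the predictors or the smoothness of the signal. The observations follow
$$
Y_i=f^*(X_i)+w_i,\qquad w_i\overset{\rm iid}{\sim}N(0,\sigma^2),\qquad i=1,\dots,n,
$$
where $\sigma$ is known and the $X_i$ lie in an unknown compact set $\mathcal X\subset[0,1]^D$. When $f^*$ has smoothness $s$ and $\mathcal X$ has dimension $\varrho$, the target rate is $n^{-s/(2s+\varrho)}$.

Our starting point is the work of Tang, Wu, Cheng and Dunson [TWCD]. They use a GP with a random bandwidth, the main example being the squared exponential kernel. Under a covering condition on $\mathcal X$, an approximation condition on $f^*$, and two-sided bounds on the bandwidth prior, they prove the contraction rate
$$
n^{-\frac{s}{2s+\varrho}}\,(\log n)^{\frac{(D+1)s}{2s+\varrho}+\frac{D+1}{2}}. \tag{1}
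$$
They verify the approximation condition for Hölder functions of every order on closed manifolds and their finite disjoint unions. They verify the prior condition for an empirical Bayes prior when the design has a positive $C^2$ density. Among their open problems are the dependence on $D$, more general domains, Matérn kernels, and the maximum likelihood bandwidth.

Other geometry-adaptive results also contain logarithmic factors. Building on [vdVvZ09], [YD] treated unknown manifolds for $s\le2$. On a known manifold, [CKP] obtained $(\log n/n)^{s/(2s+d)}$ with heat kernels, and [RR] used graph Laplacians on an unknown one. Sets of low Minkowski dimension were treated in [HS] with Gaussian kernel ridge regression and in [CE] with heavy-tailed neural network priors. Recently, [LSY] extended the approximation theory of [TWCD] to Besov functions on closed manifolds, and derived classification rates whose logarithmic exponent depends on the intrinsic dimension.

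Rates without logarithms are available for Matérn priors in more restricted settings. They hold on manifolds when the prior matches the true smoothness [RBTR], and adaptively on full-dimensional domains [SHV, FB]. See [R] for recent results in the population norm. To our knowledge, no Bayesian procedure was known to attain the exact rate with both the smoothness and the low-dimensional domain unknown.

Our contributions are as follows.

- We introduce a *calibrated prior* on the kernel parameters and prove an oracle inequality for it, under fixed and random design, with no multiplicative logarithm. For Matérn kernels it gives the minimax rate on an arbitrary $\mathcal X$, up to an additive $\log^4n/n$ in squared error (Theorem 3.3 and Proposition 3.4). Under the covering condition of [TWCD], the rate is $n^{-s/(2s+\varrho)}$.

- For the squared exponential GP used in [TWCD], changing only the bandwidth prior replaces (1) by $n^{-s/(2s+d)}$ on manifolds (Theorem 4.3). Boundaries and arbitrary intersections are allowed, and the design need not have a density.

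- For ordinary bandwidth priors on the squared exponential kernel, we show that no upper bound on the prior is needed. The same proof covers maximum marginal likelihood (Theorem 5.2).

Section 2 collects background. Section 3 treats general domains, Section 4 manifolds, and Section 5 ordinary priors. Section 6 discusses limitations. The proofs are in Appendices A–C, with technical lemmas in Appendix D.

**Notations.** Throughout, $n\ge3$. Positive constants $C,c$ may change from line to line and never depend on $n$, the design, or its distribution. We write $|\cdot|$ for the Euclidean norm, $\mathbf f=(f(X_i))_{i\le n}$, and $\hat g(\xi)=\int g(x)e^{-i\xi\cdot x}dx$. The *spectrum* of $g$ is the support of $\hat g$.

## 2 Preliminaries

### 2.1 Kernels and their Hilbert spaces

For an integer $\nu\ge1$, let $\gamma_\nu$ be the probability density on $\mathbb R^D$ proportional to $(1+|\xi|^2)^{-\nu-D/2}$. Let $\gamma_\infty$ be the standard normal density. For a bandwidth $t>0$, put
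$$
\gamma_{\nu,t}(\xi)=t^{D/2}\gamma_\nu(\sqrt t\,\xi),\qquad h_{\nu,t}(x,x')=\int e^{i\xi\cdot(x-x')}\gamma_{\nu,t}(\xi)\,d\xi .
$$
Finite $\nu$ gives the Matérn kernels, and $h_{\infty,t}(x,x')=e^{-|x-x'|^2/(2t)}$ is the squared exponential kernel. All satisfy $h(x,x)=1$ and define GPs with continuous paths. The reproducing kernel Hilbert space (RKHS) $\mathbb H_{\nu,t}$ consists of the continuous $g\in L^2(\mathbb R^D)$ with
$$
\|g\|_{\mathbb H_{\nu,t}}^2=(2\pi)^{-2D}\int \frac{|\hat g(\xi)|^2}{\gamma_{\nu,t}(\xi)}\,d\xi<\infty. \tag{2}
$$

### 2.2 The complexity of a kernel on a design

For a kernel $h$ with RKHS $\mathbb H$, let $K=[h(X_i,X_j)]_{i,j}$ and $S=K(K+\sigma^2I)^{-1}$. Under the prior ${\rm GP}(0,h)$, the posterior of $\mathbf f$ is $N(SY,\sigma^2S)$. Define
$$
{\rm df}=\operatorname{tr}S,\qquad B=\mathbf f^{*\top}(K+\sigma^2I)^{-1}\mathbf f^*,\qquad R=B+{\rm df}.
$$
The usual ridge regression identity gives
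$$
B=\min_{g\in\mathbb H}\Big\{\|g\|_{\mathbb H}^2+\sigma^{-2}\sum_{i=1}^n\big(g(X_i)-f^*(X_i)\big)^2\Big\}. \tag{3}
$$
Thus $R$ is an approximation cost plus the effective degrees of freedom.

## 3 Posterior contraction rates on a general domain

### 3.1 Definitions

Write $s=k+\beta$ with $k\ge0$ an integer and $0<\beta\le1$. The class $C^s$ consists of the functions on $\mathbb R^D$ whose derivatives up to order $k$ are bounded and whose $k$-th derivatives are $\beta$-Hölder. It carries the usual norm.

Under *fixed design*, the $X_i$ are arbitrary points of $\mathcal X$. Under *random design*, they are i.i.d. from an arbitrary law $P_X$ on $\mathcal X$, independently of the noise. Let $\|\cdot\|_n$ and $\|\cdot\|_2$ be the empirical and $L^2(P_X)$ norms. As in [YD, TWCD], statements about $\|\cdot\|_2$ use the truncation $f_M=(f\vee(-M))\wedge M$, where $M>0$ bounds $|f^*|$ on $\mathcal X$. Following [vdVvZ11], we study the posterior risks
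$$
\mathcal E_n=\int\|f-f^*\|_n^2\,d\Pi(f\mid X,Y),\qquad \mathcal E_2=\int\|f_M-f^*\|_2^2\,d\Pi(f\mid X,Y).
$$
Suppose one of these is at most $C\varepsilon_n^2$ with probability tending to one. By Jensen's inequality, the corresponding posterior mean has error $O(\varepsilon_n)$. By Markov's inequality, the posterior mass outside radius $M_n\varepsilon_n$ tends to zero for every $M_n\to\infty$.

Let $\mathcal N(r)$ be the smallest number of closed $\ell^\infty$-balls of radius $r$ that cover $\mathcal X$. Our benchmark is
$$
\varepsilon_n^2=\inf_{0<r\le1}\Big\{r^{2s}+\frac{\mathcal N(r)}{n}\Big\}. \tag{4}
$$

### 3.2 The calibrated prior

Let $\{h_\theta\}_{\theta\in\Theta}$ be a deterministic list of $J$ kernels from Section 2.1. The *calibrated prior* is
$$
f\mid\theta\sim{\rm GP}(0,h_\theta),\qquad p(\theta)\ \propto\ \det(I+\sigma^{-2}K_\theta)^{1/2}\,e^{-{\rm df}_\theta}. \tag{5}
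$$
It uses the predictors and $\sigma$, but not the responses, the smoothness, or any intrinsic dimension. Bayes' rule gives
$$
p(\theta\mid X,Y)\ \propto\ \exp\big\{-\tfrac12Y^\top(K_\theta+\sigma^2I)^{-1}Y-{\rm df}_\theta\big\}. \tag{6}
$$

The marginal likelihood penalizes a kernel through $\log\det(I+\sigma^{-2}K)$, which can be of order ${\rm df}\cdot\log n$. The estimation error involves only ${\rm df}$, and (5) exchanges the first penalty for the second. Cancelling a normalizing constant through the model prior is an idea used in [GvdVZ] for structured linear models. The weights (6) are related to the exponential weights of [LB, DS].

**Proposition 3.1 (Oracle inequality).** *Let $N\ge\log(4Jn)$ be deterministic. Suppose that $\min_\theta R_\theta\le N$, almost surely in the case of random design. Under the prior (5):*

*(i) For either design, $\Pr[\mathcal E_n>CN/n]\le1/n$.*

*(ii) For random design, $\Pr[\mathcal E_2>CN/n]\le1/n+CJ/N$.*

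*The constant $C$ depends only on $\sigma$ and $M$.*

### 3.3 Exact adaptive rates

The next bound uses the covering number at a single scale and no other property of $\mathcal X$.

**Proposition 3.2.** *Let $f^*\in C^s$, let $\nu>s$ be an integer, and let $r,t\in(0,1]$ satisfy $r^{2(1-s/\nu)}\le t\le2r^{2(1-s/\nu)}$. For every design in $\mathcal X$,*
$$R_{\nu,t}\le C\big(\mathcal N(r)+nr^{2s}\big),$$
*where $C$ depends only on $D,s,\nu,\sigma$ and $\|f^*\|_{C^s}$.*

Define the bandwidth grid $\mathcal T_n=\{2^{-j}:j\in\mathbb Z,\ 0\le j\le\log^2n\}$.

**Theorem 3.3 (Arbitrary domain).** *Use the prior (5) on the Matérn kernels with $\nu\in\{1,\dots,\lceil\log n\rceil\}$ and $t\in\mathcal T_n$. Let $s>0$ and $f^*\in C^s$, and put $\bar\varepsilon_n^2=\varepsilon_n^2+\log^4n/n$. For $n\ge n_0(s)$:*

*(i) Fixed design. With probability at least $1-1/n$, $\ \mathcal E_n\le C\bar\varepsilon_n^2$.*

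*(ii) Random design. With probability at least $1-C\log^3n/(n\bar\varepsilon_n^2)$, which tends to one, $\ \mathcal E_2\le C\bar\varepsilon_n^2$.*

*The constant $C$ depends only on $D,s,\sigma,M$ and $\|f^*\|_{C^s}$. In particular, it does not depend on $\mathcal X$.*

**Example 3.1 (Minkowski dimension).** Condition (A1) of [TWCD] is that $\mathcal N(r)\le C_{\mathcal X}r^{-\varrho}$ for small $r$, with $\varrho>0$. Taking $r=n^{-1/(2s+\varrho)}$ in (4) gives $\bar\varepsilon_n=O(n^{-s/(2s+\varrho)})$. The same rate holds if the predictors only lie within distance $n^{-1/(2s+\varrho)}$ of such a set, since doubling the radii covers this neighborhood.

The benchmark (4) cannot be improved on any domain.

**Proposition 3.4 (Lower bound).** *There is $c=c(D,s,\sigma)>0$ with the following property. For every nonempty $\mathcal X$ and every $n$, there is a law $P_X$ on $\mathcal X$ such that every estimator $\tilde f$ satisfies*
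$$\sup_{\|f^*\|_{C^s}\le1}\Pr\big[\|\tilde f-f^*\|_2\ge c\,\varepsilon_n\big]\ge c.$$

## 4 Exact rates for the squared exponential kernel on manifolds

In Sections 4 and 5 we take $\nu=\infty$ and drop it from the notation.

**Assumption 1.** $\mathcal X\subset[0,1]^D$ is a finite union of compact subsets of smooth embedded submanifolds of $\mathbb R^D$, each of dimension at most $d$, where $1\le d\le D$.

The pieces may overlap or meet tangentially. Constants in this section may depend on $\mathcal X,s,\sigma,M$ and $\|f^*\|_{C^s}$.

**Remark 1.** On a closed manifold, every function in the intrinsic class $C^{k,\beta}$ of [TWCD] is the restriction of a function in $C^{k+\beta}$. Indeed, in a chart, polarization recovers the symmetrized covariant derivatives from their diagonal values. These equal the partial derivatives plus smooth combinations of lower-order ones. Parallel transport over distance $u$ is $I+O(u)$, so the function is $C^{k,\beta}$ in charts. Composing with the nearest-point projection and multiplying by a cutoff gives the extension.

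### 4.1 RKHS approximation and effective dimension

The following two results say that, at polynomially small bandwidths, the kernel resolves the scale $\sqrt{t/\log n}$ rather than $\sqrt t$.

**Proposition 4.1.** *Under Assumption 1, for $f^*\in C^s$ and $0<t\le e^{-1/s}$ there is $F\in\mathbb H_t$ with*
$$
\sup_{\mathcal X}|F-f^*|\le C\Big(\frac{t}{\log(1/t)}\Big)^{s/2},\qquad \|F\|_{\mathbb H_t}^2\le Ct^{-d/2}.
$$

On closed manifolds, [TWCD, Proposition 4.2] gives the same norm bound with error $Ct^{s/2}$. The logarithmic gain here is what offsets the logarithm in the next bound.

**Proposition 4.2.** *Under Assumption 1, for each $a>0$ there is $C$ such that ${\rm df}_t\le C(\log n/t)^{d/2}$ for all $t\le n^{-a}$ and all designs in $\mathcal X$.*

### 4.2 Posterior contraction

**Theorem 4.3 (Manifolds).** *Use the prior (5) on the squared exponential kernels with $t\in\mathcal T_n$. Under Assumption 1, let $s>0$ and $f^*\in C^s$. For all large $n$:*

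*(i) Fixed design. With probability at least $1-1/n$, $\ \mathcal E_n\le Cn^{-2s/(2s+d)}$.*

*(ii) Random design. With probability at least $1-Cn^{-d/(2s+d)}\log^2n$, $\ \mathcal E_2\le Cn^{-2s/(2s+d)}$.*

If $\mathcal X$ contains an open piece of a $d$-dimensional manifold, then $\mathcal N(r)\ge cr^{-d}$, and the rate is optimal by Proposition 3.4.

## 5 Ordinary bandwidth priors and maximum likelihood

The conditions in [vdVvZ09, YD, TWCD] require the prior to suppress small bandwidths at a dimension-dependent speed. We show that the marginal likelihood already does this. The reason is the following property of Gaussian kernel matrices, which fails for general positive definite matrices such as $K=n^{-1/2}I$.

**Lemma 5.1.** *There is $C=C(D,\sigma)$ such that $\operatorname{tr}S_t\le C\operatorname{tr}S_t^2$ for all $t>0$ and all finite designs in $\mathbb R^D$.*

**Theorem 5.2.** *Suppose $|f^*|\le M$ on $\mathcal X$. Let $N\ge\log n$ and a Borel set $T\subset(0,\infty)$ be deterministic, and suppose that almost surely*
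$$\sup_{t\in T}\,(B_t+{\rm df}_t\log n)\le N.$$

*(i) Let the bandwidth have a deterministic prior $\pi$ with $\pi(T)\ge e^{-N}$. With probability at least $1-C/n$, we have $\mathcal E_n\le CN/n$ and, under random design, $\mathcal E_2\le CN/n$.*

*(ii) Let $\hat t$ maximize the log marginal likelihood, to within $1$, over a set $T'$ that meets $T$. The posterior with $\hat t$ plugged in satisfies $\mathcal E_n\le CN/n$ with probability at least $1-C/n$. Under random design, if $T'$ is deterministic and finite, it satisfies $\mathcal E_2\le CN/n$ with probability at least $1-C/n-C|T'|/N$.*

*The constant $C$ depends only on $D,\sigma$ and $M$.*

The prior $\pi$ may depend on $n$, and under fixed design also on the predictors. For comparison with (1), recall condition (A2) of [TWCD]: for all small $t$, some $F\in\mathbb H_t$ satisfies $\sup_{\mathcal X}|F-f^*|\le Ct^{s/2}$ and $\|F\|^2_{\mathbb H_t}\le Ct^{-\varrho/2}$.

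**Corollary 5.3.** *Consider either of the following settings.*

*(a) Assumption 1 holds and $f^*\in C^s$. Put $\delta_n=(\log n/n)^{s/(2s+d)}$ and $t_n=\delta_n^{2/s}\log n$.*

*(b) Conditions (A1) and (A2) hold. Put $\delta_n=(\log^{D+1}n/n)^{s/(2s+\varrho)}$ and $t_n=\delta_n^{2/s}$.*

*Suppose that $\pi([c_1t_n,c_2t_n])\ge\exp(-c_3n\delta_n^2)$ for constants $0<c_1<c_2$ and $c_3>0$. Then $\mathcal E_n$, and under random design $\mathcal E_2$, are at most $C\delta_n^2$ with probability tending to one. The same holds for maximum marginal likelihood over $\mathcal T_n$. For $\mathcal E_n$, it also holds for maximization over $(0,\infty)$.*

The uniform prior on $(0,1)$ satisfies the hypothesis for all $s,d,\varrho$ at once. In (b), so does every prior obeying the lower-bound half of condition (A3) in [TWCD]. Thus, for the squared exponential kernel, their Theorem 3.1 holds without the upper-bound half and without the factor $(\log n)^{(D+1)/2}$.

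Direct analyses of the marginal likelihood appear in [SvdV] for priors with polynomially decaying eigenvalues, and in [HSz] for a sequence-model version of the squared exponential prior. The latter observes that maximum likelihood oversmooths by a logarithmic factor. Both use explicit eigenvalue information, which Lemma 5.1 replaces for arbitrary designs.

## 6 Discussion

The ambient dimension has disappeared from the rates in Theorems 3.3 and 4.3, but it remains in the constants, which we have not tried to optimize. We have kept the assumption of known $\sigma$ and the truncation under random design. We have not treated the full kernel class of [TWCD], and we report no experiments.

**The logarithm for ordinary priors.** We do not prove that the factor $(\log n)^{s/(2s+d)}$ in Corollary 5.3(a) is necessary for the uniform prior. The results of [CKP, HSz] for related priors suggest that it is.

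## A Proofs in Section 3

In Sections A.1, A.2 and C.2 we divide $Y,f^*,M$ by $\sigma$ and the kernels by $\sigma^2$. This leaves $S,{\rm df},B$ unchanged. So there we take $\sigma=1$ and $h(x,x)=\kappa$, a constant. Put
$$
W=(I+K)^{-1}=I-S,\qquad a=w^\top W\mathbf f^*,\qquad b=w^\top Sw-{\rm df}.
$$
Then
$$
Y^\top WY=|w|^2+B-{\rm df}+2a-b. \tag{7}
$$
Since $S^2\preceq S$ and $W^2\preceq W$, the posterior for a single kernel satisfies
$$
n\mathcal E_n=|Sw-W\mathbf f^*|^2+{\rm df}\le2B+3\,{\rm df}+2|b|. \tag{8}
$$

### A.1 Fixed design

*Proof of Proposition 3.1(i).* Condition on the design, and apply Lemma D.4 to every $\theta$ with $x=\log(4Jn)\le N$. With probability at least $1-1/n$,
$$
|a_\theta|+|b_\theta|\le R_\theta/4+11N\quad\text{for all }\theta .
$$
By (6) and (7), the posterior weights are $q_\theta\propto\exp(-R_\theta/2-a_\theta+b_\theta/2)$. Comparing with a minimizer of $R_\theta$ gives
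$$
q_\theta\le\exp(-R_\theta/4+23N). \tag{9}
$$
Hence $R_\theta\le92N+4\log(1/q_\theta)$, and $\sum_\theta q_\theta R_\theta\le92N+4\log J\le96N$. By (8),
$$n\mathcal E_n\le\sum_\theta q_\theta(4R_\theta+22N)\le CN.\qquad\square$$

### A.2 Random design

We pass to the population norm by deleting observations. Exchangeability was used in [MR] to bound the expected risk of ridge regression, and second-moment bounds for leave-one-out errors are classical in stability theory [BE]. Here we need a probability bound restricted to the event $R\le N$.

**Lemma A.1.** *For a single kernel, under random design, and for every $N\ge1$,*
$$\Pr[R\le N,\ n\mathcal E_2>CN]\le C/N,$$
*where $C$ depends only on $\kappa$ and $M$.*

*Proof.* Let $\mu$ and $v$ be the posterior mean and covariance functions. For $x\in\mathcal X$, put
$$
\ell(x)=(\mu_M(x)-f^*(x))^2+v(x,x)\in[0,4M^2+\kappa].
$$
Write $P\ell=\int\ell\,dP_X$. Truncation is $1$-Lipschitz, so $\mathcal E_2\le2P\ell$. Superscripts will denote deleted observations. Define
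$$
u=SY-\mathbf f^*,\qquad U=|u|^2+\sum_iS_{ii}(1+w_i^2).
$$
Then $WY=w-u$ and $\mathbb E[U\mid X]\le3R$.

*Step 1: deletion identities.* Let $A$ be an index set with $|A|\le2$. Gaussian conditioning in $N(0,W^{-1})$ gives
$$
(W_{AA})^{-1}=I+v^A(X_A,X_A),\qquad Y_A-\mu^A(X_A)=(W_{AA})^{-1}(WY)_A. \tag{10}
$$
In particular, the eigenvalues of $(W_{AA})^{-1}$ lie in $[1,1+2\kappa]$.

For $A=\{i\}$, this gives $\mu^i(X_i)-f^*(X_i)=(u_i-S_{ii}w_i)/W_{ii}$ and $v^i(X_i,X_i)=S_{ii}/W_{ii}$. Therefore
$$
\sum_i\ell^i(X_i)\le CU. \tag{11}
$$

For $A=\{i,j\}$, it gives $v^{ij}(X_i,X_j)=S_{ij}/\det W_{AA}$ and $|Y_j-\mu^{ij}(X_j)|\le C(|(WY)_i|+|(WY)_j|)$. Restoring observation $j$ changes the mean and variance at $X_i$ by
$$
\frac{v^{ij}(X_i,X_j)\,(Y_j-\mu^{ij}(X_j))}{1+v^{ij}(X_j,X_j)}\qquad\text{and}\qquad-\frac{v^{ij}(X_i,X_j)^2}{1+v^{ij}(X_j,X_j)},
$$
respectively. Hence $|\ell^i(X_i)-\ell^{ij}(X_i)|\le C|S_{ij}|\,(1+|(WY)_i|+|(WY)_j|)$. Since $\sum_jS_{ij}^2\le S_{ii}\le1$,
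$$
\sum_{i\ne j}\big(\ell^i(X_i)-\ell^{ij}(X_i)\big)^2\le CU. \tag{12}
$$

The matrix $W^j$, padded with zeros, equals $W-W_{\cdot j}W_{j\cdot}/W_{jj}$. Thus $R-R^j=[(W\mathbf f^*)_j^2+(SW)_{jj}]/W_{jj}$. This proves the first two of the bounds
$$
R^j\le R,\qquad\sum_j(R-R^j)\le CR,\qquad R\le C(R^j+1). \tag{13}
$$
For the third, note that ${\rm df}-{\rm df}^j\le1$. Then insert into (3) the minimizer $g$ for $B^j$, which satisfies $g(X_j)^2\le\kappa B^j$.

*Step 2: a variance bound.* Let $\chi(y)=\min\{1,(2-y)_+\}$, $\chi^i=\chi(R^i/N)$ and $\chi^{ij}=\chi(R^{ij}/N)$. Set
$$
\zeta_i=\chi^i\,(P\ell^i-\ell^i(X_i)),\qquad\zeta_{ij}=\chi^{ij}\,(P\ell^{ij}-\ell^{ij}(X_i)).
$$
Both have mean zero given all observations except the $i$-th, and $\zeta_{ij}$ does not involve the $j$-th. Consequently
$$\mathbb E\zeta_i\zeta_j=\mathbb E(\zeta_i-\zeta_{ij})(\zeta_j-\zeta_{ji})\qquad(i\ne j).$$
Apply Cauchy–Schwarz and bound conditional variances by second moments. This gives
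$$
\mathbb E\Big(\sum_i\zeta_i\Big)^2\le\mathbb E\Big[\sum_i\big(\chi^i\ell^i(X_i)\big)^2+\sum_{i\ne j}\big(\chi^i\ell^i(X_i)-\chi^{ij}\ell^{ij}(X_i)\big)^2\Big].
$$
By the last bound in (13), the bracket vanishes unless $R\le CN$. On that event, (13) for the sample without $i$ gives
$$\sum_{j\ne i}(\chi^i-\chi^{ij})^2\le\sum_{j\ne i}\frac{R^i-R^{ij}}{N}\le C.$$
Write $\chi^i\ell^i-\chi^{ij}\ell^{ij}=(\chi^i-\chi^{ij})\ell^i+\chi^{ij}(\ell^i-\ell^{ij})$. By (11), (12) and the boundedness of $\ell^i$, the bracket is at most $CU\,1_{\{R\le CN\}}$. Hence
$$
\mathbb E\Big(\sum_i\zeta_i\Big)^2\le CN. \tag{14}
$$

*Step 3: comparing $P\ell$ with $P\ell^j$.* Add an independent observation with index $0$, and let $R^+$ be the complexity of the enlarged sample. In that sample, the original $\ell$ and $\ell^j$ become $\ell^0$ and $\ell^{0j}$. By (13), $R\le N$ implies $R^+\le CN$, and the latter event is symmetric in the $n+1$ observations. Jensen's inequality, exchangeability, and (12) for the enlarged sample give
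$$
\mathbb E\,1_{\{R\le N\}}(P\ell-P\ell^j)^2\le\mathbb E\,1_{\{R^+\le CN\}}\big(\ell^0(X_0)-\ell^{0j}(X_0)\big)^2\le\frac{CN}{n^2}. \tag{15}
$$

*Step 4: conclusion.* On $\{R\le N\}$ every $\chi^i$ equals $1$, so
$$
nP\ell=\sum_i\ell^i(X_i)+\sum_i\zeta_i+\sum_i(P\ell-P\ell^i).
$$
By (14), (15) and Chebyshev's inequality, the probability that $R\le N$ and one of the last two sums exceeds $N$ is at most $C/N$.

For the first sum, use (11) and
$$U\le2B+{\rm df}+w^\top Qw,\qquad Q=2S+\operatorname{diag}(S).$$
When $R\le N$ we have $\operatorname{tr}Q\le3N$ and $0\preceq Q\preceq3I$. Given $X$, the form $w^\top Qw$ then has mean at most $3N$ and variance at most $18N$. So it exceeds $4N$ with probability at most $18/N$. $\square$

*Proof of Proposition 3.1(ii).* On the event where (9) holds, the kernels with $R_\theta>96N$ have total posterior weight at most $Je^{-N}\le1/n$. They contribute at most $4M^2/n$ to $\mathcal E_2$. For the others, apply Lemma A.1 at level $96N$ to each of the $J$ kernels and take a union bound. $\square$

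### A.3 Matérn kernels

*Proof of Proposition 3.2.* The choice of $t$ gives $r\le\sqrt t$, $(r/\sqrt t)^\nu\le r^s$ and $(\sqrt t/r)^\nu r^s\le2^{\nu/2}$.

*Degrees of freedom.* Partition the design among $\mathcal N(r)$ cubes of half-side $r$. Let $V\subset\mathbb C^n$ consist of the vectors given on each part by a polynomial of degree at most $\nu$. Then $\dim V\le C\mathcal N(r)$.

Approximate $\mathbf e_\xi=(e^{i\xi\cdot X_j})_j$ by its Taylor polynomials when $r|\xi|\le1$, and by zero otherwise. This gives $\operatorname{dist}(\mathbf e_\xi,V)^2\le Cn\min\{1,(r|\xi|)^{2\nu+2}\}$. Since $\gamma_{\nu,t}(\xi)\le Ct^{-\nu}|\xi|^{-2\nu-D}$, Lemma D.1(ii) yields
$$
{\rm df}\le C\mathcal N(r)+Cn(r^2/t)^\nu\le C(\mathcal N(r)+nr^{2s}).
$$

*Approximation.* Let $r_j=2^{-j}\sqrt t$, and choose $m\ge0$ with $r\le r_m<2r$. With $f_{(r)}$ as in Lemma D.2, put
$$\Delta_0=f_{(r_0)},\qquad \Delta_j=f_{(r_j)}-f_{(r_{j-1})}\quad(1\le j\le m).$$
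Then $\|\Delta_0\|_\infty\le C$, and $\|\Delta_j\|_\infty\le Cr_j^s$ for $j\ge1$.

Mollify the indicator of the $r_j$-neighborhood of $\mathcal X$ at scale $r_j$. This gives a smooth $\chi_j$ that equals $1$ on $\mathcal X$, vanishes outside the $2r_j$-neighborhood, and satisfies $|\partial^\alpha\chi_j|\le C_\alpha r_j^{-|\alpha|}$. Because $r_j\ge r$, its support has volume at most $C\mathcal N(r)r_j^D$.

Bernstein's inequality for band-limited functions gives $\|\partial^\alpha\Delta_j\|_\infty\le r_j^{-|\alpha|}\|\Delta_j\|_\infty$. By the Leibniz rule and Plancherel's theorem,
$$
\int|\widehat{\chi_j\Delta_j}(\xi)|^2(1+r_j^2|\xi|^2)^{\nu+D}\,d\xi\le C\|\Delta_j\|_\infty^2\,\mathcal N(r)\,r_j^D .
$$
Since $1+t|\xi|^2\le4^j(1+r_j^2|\xi|^2)$, formula (2) gives
$$\|\chi_j\Delta_j\|_{\mathbb H_{\nu,t}}^2\le C4^{j\nu}\|\Delta_j\|_\infty^2\,\mathcal N(r).$$
Let $g=\sum_{j=0}^m\chi_j\Delta_j$. As $\nu>s$, the terms $2^{j\nu}r_j^s$ increase geometrically, and so
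$$
\|g\|_{\mathbb H_{\nu,t}}\le C\sqrt{\mathcal N(r)}\,(1+2^{m\nu}r_m^s)\le C\sqrt{\mathcal N(r)}.
$$
On $\mathcal X$ we have $g=f_{(r_m)}$, so $|g-f^*|\le Cr^s$ there. Now (3) bounds $B$. $\square$

*Proof of Theorem 3.3.* Let $r_*=n^{-1/(2s)}$. For $r<r_*$ we have $r_*^{2s}+\mathcal N(r_*)/n\le2\mathcal N(r)/n$. Hence some $r\in[r_*,1]$ satisfies $r^{2s}+\mathcal N(r)/n\le4\varepsilon_n^2$.

Take $\nu=\lfloor s\rfloor+1$, and let $t$ be the smallest integer power of $2$ that is at least $r^{2(1-s/\nu)}$. Then $n^{-1/s}\le t\le1$, so $(\nu,t)$ is in the list for $n\ge n_0(s)$. Proposition 3.2 gives $R_{\nu,t}\le Cn\varepsilon_n^2$ for every design. Apply Proposition 3.1 with $N=Cn\bar\varepsilon_n^2$ and $J\le C\log^3n$. $\square$

### A.4 Lower bound

*Proof of Proposition 3.4.* We use Assouad's method. Since $\varepsilon_n^2\le2$, we can define $r\le1$ by $r^{2s}=\varepsilon_n^2/2$. By (4), $\mathcal N(r)\ge nr^{2s}$. A maximal set of points $x_1,\dots,x_m\in\mathcal X$ with pairwise $\ell^\infty$-distances greater than $r$ has $m\ge\mathcal N(r)$. Let $P_X$ be uniform on these points.

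Fix $\psi\in C_c^\infty((-\frac12,\frac12)^D)$ with $\psi(0)=1$. For $\omega\in\{\pm1\}^m$, put
$$f_\omega=c_0r^s\sum_j\omega_j\,\psi((\cdot-x_j)/r).$$
For $c_0\le\sigma/2$ small enough, $\|f_\omega\|_{C^s}\le1$.

Flipping one sign changes the law of the data by Kullback–Leibler divergence $2c_0^2nr^{2s}/(m\sigma^2)\le1/2$, hence by total variation at most $1/2$. For uniform $\omega$, the sign of $\tilde f(x_j)$ therefore differs from $\omega_j$ with probability at least $1/4$. The fraction of wrong signs is then at least $1/8$ with probability at least $1/8$. On that event, $\|\tilde f-f_\omega\|_2^2\ge c_0^2r^{2s}/8$. $\square$

## B Proofs in Section 4

A submanifold is locally a graph over some of the coordinates. By compactness, Assumption 1 implies that $\mathcal X$ lies in finitely many graphs
$$
\{x:\ x''=\phi_l(x')\},\qquad\phi_l\in C^\infty(\mathbb R^d;\mathbb R^{D-d}),\qquad l=1,\dots,m.
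$$
Here $x'$ consists of $d$ coordinates, chosen depending on $l$, and $x''$ of the rest. Local graph functions are extended by cutoffs, and for pieces of lower dimension some defining equations are dropped.

*Proof of Proposition 4.1.* We first construct a nearly band-limited function that equals $1$ on $\mathcal X$ and has small $L^2$ norm.

Let $\Phi_l(x)=x''-\phi_l(x')$. Fix a real Schwartz function $\psi$ on $\mathbb R^{D-d}$ with $\psi(0)=1$ and spectrum in the unit ball. Fix a real $\chi\in C_c^\infty(\mathbb R^D)$ equal to $1$ on $[0,1]^D$. Define
$$
\omega=\chi\cdot\Big(1-\prod_{l=1}^m\big(1-\psi(\Phi_l/\sqrt t)\big)\Big),
$$
with $\omega=\chi$ if $d=D$. Then $\omega=1$ on $\mathcal X$, and $|\omega|\le C|\chi|\sum_l|\psi(\Phi_l/\sqrt t)|$. Integrating the square of each term in $x''$ first gives $\|\omega\|_{L^2}^2\le Ct^{(D-d)/2}$.

Expand the product and apply Fourier inversion to $\psi$. This writes $\omega$ as a superposition, with bounded total weight, of functions $\chi e^{i\eta\cdot\Phi}$, where $\Phi=(\Phi_1,\dots,\Phi_m)$ and $|\eta|\le\sqrt{m/t}$. By Lemma D.3, there is a constant $A$ such that
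$$|\hat\omega(\xi)|\le C_k|\xi|^{-k}\quad\text{for all }k\text{ and all }|\xi|\ge A/\sqrt t.$$
Let $\tilde\omega$ have Fourier transform $\hat\omega\,1_{\{|\xi|\le A/\sqrt t\}}$. It is real, and taking $k$ large gives
$$
\|\tilde\omega-\omega\|_\infty\le Ct^s,\qquad\|\tilde\omega\|_{L^2}^2\le Ct^{(D-d)/2}.
$$

Now put $r^2=t/(s\log(1/t))\le t$ and $F=\tilde\omega f_{(r)}$. On $\mathcal X$, Lemma D.2 gives $|F-f^*|\le C(t^s+r^s)\le Cr^s$, which is the first claim.

By (2), a function $g$ with spectrum in the ball of radius $\Omega$ satisfies
$$
\|g\|_{\mathbb H_t}^2\le Ct^{-D/2}e^{t\Omega^2/2}\|g\|_{L^2}^2 .
$$
Split $F=F_0+F_1$, where $F_0=\tilde\omega f_{(\sqrt t)}$.

- For $F_0$, take $\Omega=(A+1)/\sqrt t$. This gives $\|F_0\|_{\mathbb H_t}^2\le Ct^{-d/2}$.
- For $F_1$, take $\Omega=A/\sqrt t+1/r$, so that $e^{t\Omega^2/2}\le e^{A^2}t^{-s}$. Since $\|f_{(r)}-f_{(\sqrt t)}\|_\infty^2\le Ct^s$, we again get $\|F_1\|_{\mathbb H_t}^2\le Ct^{-d/2}$. $\square$

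*Proof of Proposition 4.2.* Put $\Omega=2\sqrt{\log n/t}\ge n^{a/2}$. A standard normal vector $Z$ has $\mathbb Ee^{|Z|^2/4}=2^{D/2}$, so
$$
\int_{|\xi|>\Omega}\gamma_{\infty,t}(\xi)\,d\xi\le2^{D/2}/n. \tag{16}
$$
Assign each design point to one graph containing it. Fix $\chi\in C_c^\infty((-\pi,\pi)^d)$ equal to $1$ on $[0,1]^d$. For $|\xi|\le\Omega$, expand
$$x'\mapsto\chi(x')\,e^{i\xi\cdot(x',\phi_l(x'))}$$
in a Fourier series on $[-\pi,\pi]^d$. By Lemma D.3, keeping only the frequencies $p\in\mathbb Z^d$ with $|p|\le A\Omega$ leaves a uniform error of at most $C_k\Omega^{-k}$, for every $k$.

Let $V$ be spanned by the vectors that equal $e^{ip\cdot x'}$ on the points assigned to one graph and vanish elsewhere, with $|p|\le A\Omega$. Then $\dim V\le C\Omega^d$. Choosing $k\ge1/a$ gives $\operatorname{dist}(\mathbf e_\xi,V)^2\le Cn\Omega^{-2k}\le C$ for $|\xi|\le\Omega$. For other $\xi$, the squared distance is at most $n$. Lemma D.1(ii) and (16) give ${\rm df}_t\le C\Omega^d$. $\square$

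*Proof of Theorem 4.3.* Choose $t\in\mathcal T_n$ within a factor $2$ of $n^{-2/(2s+d)}\log n$. Propositions 4.1 and 4.2, together with (3), give for every design
$$
R_t\le C\big(n(t/\log n)^s+(\log n/t)^{d/2}\big)\le Cn^{d/(2s+d)}.
$$
Apply Proposition 3.1 with $J\le1+\log^2n$. $\square$

## C Proofs in Section 5

### C.1 Proof of Lemma 5.1

Rescale the points so that $t=1$, and write $\gamma=\gamma_\infty$. For an integrable $g\ge0$, let $K[g]=\int\mathbf e_\xi\mathbf e_\xi^*\,g(\xi)\,d\xi$, so that $K=K[\gamma]$. Translating $g$ conjugates $K[g]$ by a diagonal unitary matrix, and hence preserves its eigenvalues.

Let $\Gamma\subset\mathbb Z^D$ be the set of coordinatewise integer parts of the design points. With $\operatorname{tr}_\delta$ as in Lemma D.1, we will find $\delta=\delta(D)\le1/2$ such that
$$
\operatorname{tr}_\delta K\le C|\Gamma|+\tfrac12\operatorname{tr}_1K. \tag{17}
$$

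*High frequencies.* Choose an integer $A$ such that $\vartheta=e^{1/2-A}\le1/(8D)$. For $\xi\notin[-A,A]^D$, we have $\gamma(\xi)\le\vartheta\sum_p\gamma(\xi-p)$, where $p$ runs over the $2D$ signed coordinate vectors. By Lemma D.1(i), for $\delta\le\vartheta$,
$$
\operatorname{tr}_\delta K[\gamma1_{\mathbb R^D\setminus[-A,A]^D}]\le\tfrac14\operatorname{tr}_1K. \tag{18}
$$

*Low frequencies.* Let $\mathcal P_r$ be the space of $L^2$ functions with spectrum in $[-r,r]^D$. Let $E_r:\mathcal P_r\to\mathbb C^n$ be evaluation on the design. Then $E_rE_r^*=(2\pi)^{-D}K[1_{[-r,r]^D}]$.

Fix a Schwartz function $\psi\ge0$ with spectrum in $[-1,1]^D$ and $\psi\ge1$ on $[0,1]^D$. A multiple of the square of a sufficiently dilated band-limited function will do. Then $\Psi=\sum_{z\in\Gamma}\psi(\cdot-z)$ is at least $1$ on the design.

Let $r\le1$ and $F\in\mathcal P_r$, and let $F_z$ be the Taylor polynomial of $F$ of degree $D-1$ at $z$. We have
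$$
\Psi F=\sum_{z\in\Gamma}\psi(\cdot-z)F_z+\mathcal GF,\qquad\mathcal GF=\sum_{z\in\Gamma}\psi(\cdot-z)(F-F_z)\in\mathcal P_2 .
$$
Since $\Psi\le C$, Cauchy–Schwarz and Taylor's formula give
$$
\|\mathcal GF\|_{L^2}^2\le C\sum_{|\alpha|=D}\int\psi(y)|y|^{2D}\int_0^1\sum_{z\in\mathbb Z^D}|\partial^\alpha F(z+\tau y)|^2\,d\tau\,dy\le Cr^{2D}\|F\|_{L^2}^2 .
$$
The last step uses the sampling identity $\sum_z|H(z+y)|^2=\|H\|_{L^2}^2$ for $H\in\mathcal P_\pi$.

Thus $E_r=Z(E'+E_2\mathcal G)$, where $Z=\operatorname{diag}(1/\Psi(X_j))$ is a contraction and $E'$ has rank at most $D^D|\Gamma|$. Also $E_2E_2^*\preceq CK$. Hence, for some $C_1=C_1(D)$,
$$
K[1_{[-r,r]^D}]\preceq Z\big(CE'E'^*+C_1r^{2D}K\big)Z .
$$
For $\delta\le\min\{1,C_1r^{2D}\}$, Lemma D.1(i) now gives
$$\operatorname{tr}_\delta K[1_{[-r,r]^D}]\le D^D|\Gamma|+C_1r^{2D}\operatorname{tr}_1K.$$

Choose $r$ with $1/r$ an integer and $C_1A^Dr^D\le1/4$. The cube $[-A,A]^D$ is a union of $(A/r)^D$ translates of $[-r,r]^D$, and $\gamma\le1$. Therefore
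$$\operatorname{tr}_\delta K[\gamma1_{[-A,A]^D}]\le C|\Gamma|+\tfrac14\operatorname{tr}_1K.$$
Together with (18), this proves (17) for $\delta=\min\{1/2,\vartheta,C_1r^{2D}\}$.

*Counting eigenvalues.* Let $n_\delta$ be the number of eigenvalues of $K$ greater than $\delta$. Since $\operatorname{tr}_1K\le\operatorname{tr}_\delta K+n_\delta$, (17) gives $\operatorname{tr}_1K\le C|\Gamma|+2n_\delta$.

For an integer $L$, some residue class modulo $L\mathbb Z^D$ contains at least $|\Gamma|/L^D$ elements of $\Gamma$. Pick one design point for each of them. The corresponding principal submatrix of $K$ has unit diagonal, and its off-diagonal row sums are at most $\sum_{z\ne0}e^{-(L-1)^2\|z\|_\infty^2/2}$. For $L=L(D)$ large, this is at most $1/4$, so the eigenvalues of the submatrix are at least $3/4$. By interlacing, $|\Gamma|\le L^Dn_\delta$. Finally,
$$
\operatorname{tr}S\le\max\{1,\sigma^{-2}\}\operatorname{tr}_1K\le Cn_\delta\le C(1+\sigma^2/\delta)^2\operatorname{tr}S^2.\qquad\square
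$$

### C.2 Proof of Theorem 5.2

*A uniform noise bound.* Condition on the design. Every entry of $K_t$ is nondecreasing in $t$. So with $\Sigma(t)=\sum_{i,j}(K_t)_{ij}\in[0,\kappa n^2]$, the resolvent identity gives
$$\|S_t-S_{t'}\|\le\|K_t-K_{t'}\|\le|\Sigma(t)-\Sigma(t')|.$$
Hence there are at most $Cn^6$ bandwidths whose matrices form an $n^{-4}$-net of $\{S_t:t>0\}$.

The event $|w|\le n$ has probability at least $1-1/n$. On it, moving to the nearest net point changes $a_t,b_t,R_t$ by at most $C$. Apply Lemma D.4 on the net with $x=7\log n$. With probability at least $1-C/n$,
$$
|a_t|+|b_t|\le C\big(\sqrt{R_t\log n}+\log n\big)\quad\text{for all }t>0. \tag{19}
$$
We work on this event. By (8), the in-sample posterior risk given $t$ is at most $C(R_t+\log n)/n$.

*The marginal likelihood.* Let $\Lambda_t$ be the log ratio of the marginal likelihood at $t$ to the likelihood at $f^*$. By (7),
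$$
\Lambda_t=-\tfrac12(B_t+G_t)-a_t+\tfrac12b_t,\qquad G_t=\log\det(I+K_t)-{\rm df}_t .
$$
Let $\lambda\le\kappa n$ be an eigenvalue of $K_t$, and put $y=\lambda/(1+\lambda)$. Then
$$y^2/2\le\log(1+\lambda)-y\le y\log(1+\lambda).$$
Summing and using Lemma 5.1 gives $c\,{\rm df}_t\le G_t\le C\,{\rm df}_t\log n$. With (19), we obtain
$$
\Lambda_t\le-cR_t+C\log n\quad(t>0),\qquad\Lambda_t\ge-CN\quad(t\in T). \tag{20}
$$

*Part (ii).* By (20), $R_{\hat t}\le CN$. This bounds $\mathcal E_n$. For $\mathcal E_2$, apply Lemma A.1 to each element of $T'$.

*Part (i).* Let $Z=\int e^{\Lambda_t}d\pi(t)$, and let $dq=e^{\Lambda_t}d\pi/Z$ be the posterior of $t$. By (20), $Z\ge e^{-CN}$. Since $0\le{\rm KL}(q\|\pi)=\int\Lambda_t\,dq-\log Z$, (20) also gives $\int R_t\,dq\le CN$. This bounds $\mathcal E_n$.

For $\mathcal E_2$ we use the PAC-Bayesian change of measure (see [C]). The log density of the posterior of $f$ with respect to its prior $\Pi$ is
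$$w^\top(\mathbf f-\mathbf f^*)-\tfrac12|\mathbf f-\mathbf f^*|^2-\log Z.$$
The first term has posterior mean $\int({\rm df}_t+b_t-a_t)\,dq\le CN$. Thus ${\rm KL}(\Pi(\cdot\mid X,Y)\,\|\,\Pi)\le CN$.

Let $L_f=(f_M-f^*)^2/(4M^2)\in[0,1]$ and $H_f=\frac n2PL_f-\sum_iL_f(X_i)$. Since $e^{-y}\le1-y/2$ on $[0,1]$, we have $\mathbb Ee^{H_f}\le1$ for each $f$. The prior is deterministic, so $\int e^{H_f}d\Pi\le n$ with probability at least $1-1/n$. On that event, Jensen's inequality gives
$$
\int H_f\,d\Pi(f\mid X,Y)\le{\rm KL}(\Pi(\cdot\mid X,Y)\,\|\,\Pi)+\log n\le CN .
$$
Truncation does not increase the in-sample error, so $\mathcal E_2\le2\mathcal E_n+CN/n$. $\square$

### C.3 Proof of Corollary 5.3

Take $T=[c_1t_n,c_2t_n]$, or $T=[t_n,2t_n]$ for maximum likelihood. By Theorem 5.2, it suffices to show that $B_t+{\rm df}_t\log n\le Cn\delta_n^2$ on $T$.

In case (a), Propositions 4.1 and 4.2 bound this quantity by $C(n\delta_n^2+\delta_n^{-d/s}\log n)\le Cn\delta_n^2$.

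In case (b), (A2) and (3) give $B_t\le C(nt^s+t^{-\varrho/2})$. Partition the design among $\mathcal N(\sqrt t)$ cubes of half-side $\sqrt t$. Let $V$ consist of the piecewise polynomials of degree less than $k=\lceil\log n\rceil$. For $|\xi|\le2\sqrt{\log n/t}$ and large $n$, the Taylor error of $e^{i\xi\cdot x}$ on a cube is at most $(2\sqrt{D\log n})^k/k!\le1/n$. Lemma D.1(ii), (16) and (A1) give ${\rm df}_t\le Ct^{-\varrho/2}\log^Dn$. Finally, $nt_n^s=t_n^{-\varrho/2}\log^{D+1}n=n\delta_n^2$. $\square$

## D Technical lemmas

**Lemma D.1.** *For a positive semidefinite Hermitian matrix $K$ with eigenvalues $\lambda_j$, let $\operatorname{tr}_\delta K=\sum_j\min\{\lambda_j,\delta\}$.*

*(i) The functional $\operatorname{tr}_\delta$ is monotone and subadditive, and $\operatorname{tr}_\delta K\le\delta\operatorname{rank}K$. If $\|Z\|\le1$, then $\operatorname{tr}_\delta(ZKZ^*)\le\operatorname{tr}_\delta K$. If $\vartheta\ge\delta$, then $\operatorname{tr}_\delta(\vartheta K)\le\vartheta\operatorname{tr}_1K$.*

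*(ii) For the kernel $h_{\nu,t}$ and any subspace $V\subset\mathbb C^n$, with $\mathbf e_\xi=(e^{i\xi\cdot X_j})_j$,*
$${\rm df}\le\dim V+\sigma^{-2}\int\operatorname{dist}(\mathbf e_\xi,V)^2\,\gamma_{\nu,t}(\xi)\,d\xi .$$

*Proof.* Let $P_V$ be the orthogonal projection onto $V$. Ky Fan's maximum principle gives
$$\operatorname{tr}_\delta K=\min_V\{\delta\dim V+\operatorname{tr}((I-P_V)K)\}.$$
Monotonicity follows at once, and subadditivity follows by adding the minimizing subspaces. The matrix $ZKZ^*$ has the same eigenvalues as $K^{1/2}Z^*ZK^{1/2}\preceq K$. The other claims in (i) hold eigenvalue by eigenvalue. For (ii), use ${\rm df}\le\sigma^{-2}\operatorname{tr}_{\sigma^2}K$ and $K=\int\mathbf e_\xi\mathbf e_\xi^*\gamma_{\nu,t}(\xi)\,d\xi$. $\square$

**Lemma D.2.** *Let $f^*\in C^s$, multiplied by a fixed smooth compactly supported cutoff equal to $1$ on $[0,1]^D$. For each $r>0$ there is a real Schwartz function $f_{(r)}$ with spectrum in $\{|\xi|\le1/r\}$ such that*
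$$\|f_{(r)}\|_\infty\le C\|f^*\|_{C^s},\qquad\|f_{(r)}-f^*\|_\infty\le C\|f^*\|_{C^s}\,r^s.$$

*Proof.* Let $\hat\varphi$ be smooth, real, even, supported in the unit ball, and equal to $1$ near $0$. Let $f_{(r)}$ be the convolution of $f^*$ with $r^{-D}\varphi(\cdot/r)$. The function $\varphi$ has integral $1$, and all its higher moments vanish. So Taylor's formula bounds the error by $C\|f^*\|_{C^s}r^s\int|y|^s|\varphi(y)|\,dy$. $\square$

**Lemma D.3 (Nonstationary phase).** *Let $\chi\in C_c^\infty(\mathbb R^p)$, and let $\Phi:\mathbb R^p\to\mathbb R^{p'}$ be smooth. There is $A\ge1$ such that, for every $k$ and all $\xi\ne0$ with $|\xi|\ge A|\eta|$,*
$$\Big|\int\chi(x)\,e^{i(\eta\cdot\Phi(x)-\xi\cdot x)}\,dx\Big|\le C_k|\xi|^{-k}.$$

*Proof.* Let $A\ge1$ be at least twice the supremum of $\|\Phi'\|$ on $\operatorname{supp}\chi$. On that set, the phase $g=(\eta\cdot\Phi-\xi\cdot x)/|\xi|$ has $|\nabla g|\ge1/2$, and its derivatives of each order are bounded uniformly in $\xi,\eta$. The operator $(i|\xi|)^{-1}|\nabla g|^{-2}\nabla g\cdot\nabla$ fixes $e^{i|\xi|g}$. Integrate by parts with it $k$ times. $\square$

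**Lemma D.4.** *In the notation of Appendix A, for a fixed kernel, a fixed design and $x>0$,*
$$\Pr\big[\,|a|+|b|>3\sqrt{xR}+2x\,\big]\le4e^{-x}.$$

*Proof.* The variable $a$ is centered normal with variance at most $B$. So $|a|\le\sqrt{2xB}$ except with probability $2e^{-x}$. By [LM, Lemma 1], $|b|\le2\sqrt{x\operatorname{tr}S^2}+2x\|S\|$ except with probability $2e^{-x}$. Now use $\operatorname{tr}S^2\le{\rm df}$, $\|S\|\le1$ and Cauchy–Schwarz. $\square$
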